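# Conformal covariance of the mass from a 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludewig proved that the mass $\zeta_g(1,x)$ of an invertible conformally covariant operator is a pointwise conformal covariant in odd dimensions. We give a short proof. We place the operators of two conformal metrics on the diagonal of a triangular 2×2 system. The weighted difference of the two masses is then an entry of the constant term in the heat expansion of that system, and in odd dimensions there is no constant term. The same matrix gives the transformation law in even dimensions and for operators with a kernel.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian $n$-manifold and $V$ a Hermitian vector bundle over $M$; real bundles are complexified. Let $L_g$ be a formally self-adjoint differential operator of order $2m\ge 2$ on $V$ with positive definite principal symbol. This includes the $m$-Laplace type operators, whose principal symbol is $|\xi|_g^{2m}$. Conformal covariance means that the operator attached to $h=e^{2f}g$ is

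$$
L_h=e^{-(\frac n2+m)f}\,L_g\,e^{(\frac n2-m)f}. \tag{1}
$$

It is formally self-adjoint with respect to $dV_h$. The Yamabe, Paneitz and GJMS operators are examples.

Let $\varphi_j$ be an orthonormal basis of eigensections of $L_g$, with eigenvalues $\lambda_j$. The local zeta function is the meromorphic continuation of

$$
\zeta_g(s,x)=\sum_{\lambda_j\ne0}\lambda_j^{-s}\,\varphi_j(x)\otimes\varphi_j(x)^*\in\operatorname{End}(V_x),
\qquad \operatorname{Re}s>\frac n{2m}.
$$

For the finitely many negative eigenvalues we set $\lambda^{-s}=e^{-i\pi s}|\lambda|^{-s}$. The *mass* $\mathfrak m_g(x)$ is the constant term in the Laurent expansion of $\zeta_g(s,x)$ at $s=1$. If $n$ is odd or $m>n/2$, there is no pole there and $\mathfrak m_g(x)=\zeta_g(1,x)$.

**Theorem 1** (Ludewig [L1, Theorem 6.6], for $m$-Laplace type operators). *Suppose that $n$ is odd or $m>n/2$, and that $\ker L_g=0$. Then for every $h=e^{2f}g$ and every $x\in M$,*

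$$
\zeta_h(1,x)=e^{(2m-n)f(x)}\,\zeta_g(1,x).
$$

### Earlier proofs

Special cases were known for the mass defined as the constant term of the Green function. Habermann [H] treats the Yamabe operator in low dimensions and on locally conformally flat manifolds. Michel [M] treats GJMS operators with $2m+1\le n\le 2m+3$, for suitably normalized metrics. I know of two routes to the general theorem.

**Variation of the metric.** Ludewig differentiates along the path $e^{2\varepsilon f}g$. He needs a variation formula for the heat kernel, large-time bounds for that variation, and an asymptotic expansion of a Duhamel integral, which he derives from off-diagonal heat asymptotics [L1, Lemmas 7.4–7.6]. A further limiting argument handles the non-positive spectrum.

**The canonical trace.** In odd dimensions, $\zeta_g(1,x)\,dV_g$ can be identified with the Kontsevich–Vishik density of $L_g^{-1}$ [KV, PS], and Theorem 1 can be deduced from this. The integrated identification is noted in [L2, §2], and [PaR] applies canonical traces to conformal anomalies. I have not seen this deduction of Theorem 1 in print, but it is the shortest one I know from existing results. Its difficulty lies in the quoted identification, which says that the regularized value does not depend on the regularizing operator. The proof of that fact uses the symbol calculus of complex powers, finite-part integrals of holomorphic families of symbols, and a parity argument for the symbol of $L_g^{-1}\log L_g$.

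### What is new

The new step is the matrix identity (4) below, which compares $g$ and $h$ directly. It reduces Theorem 1 to the classical heat expansion on the diagonal, the same theorem that is used to define $\zeta_g(1,x)$. The proof needs no variation of the metric, no off-diagonal asymptotics, no symbols of complex powers or logarithms, and no canonical trace.

Section 2 recalls the standard continuation of the zeta function, and Section 3 is the proof. We apply the heat expansion to a system that is not self-adjoint, so the appendix includes its short classical proof in that generality. Beyond this, we assume only basic elliptic and parabolic theory.

Section 4 is not needed for Theorem 1. It derives a transformation law for finite conformal changes, in every dimension and with any kernel. Ludewig's variation formula [L1, Theorem 7.1] follows from it. Such finite laws were known for GJMS operators with $n=2m$ and kernel the constants [St, O], and with $n=2m+2$ and trivial kernel [L2].

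Two ingredients are borrowed. Conjugating and exponentiating block triangular matrices are standard devices of linear algebra; see Roth [R] and Van Loan [VL]. The absence of a constant heat coefficient is also what makes the determinant conformally invariant in odd dimensions [PR, BØ]. To my knowledge, these ideas have not been combined to study the mass.

## 2. The heat expansion and the zeta function

All integral kernels are taken with respect to the fixed measure $dV_g$. We write $K(x,y)$ for the kernel of an operator $K$.

Let $T$ be a differential operator of order $2m$ on a Hermitian bundle over $M$, with positive definite Hermitian principal symbol. The operator itself need not be self-adjoint. By basic parabolic theory, the problem $(\partial_t+T)v=0$, $v(0)=v_0\in C^\infty$, has a unique smooth solution $e^{-tT}v_0$. The operator $e^{-tT}$ has a smooth kernel for $t>0$, and it is bounded on each Sobolev space, uniformly for $0\le t\le1$.

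**Heat expansion** (classical [Se, Gr, Gi]; proved in the appendix). *As $t\downarrow0$,*

$$
e^{-tT}(x,x)\sim\sum_{j\ge0}t^{\frac{2j-n}{2m}}\,e_j(x,T). \tag{2}
$$

In particular, no integer power of $t$ occurs when $n$ is odd.

Now let $P$ be $L_g$ or $L_h$. Powers of $P$, including $P^{-1}$, are taken to be zero on $\ker P$. The next lemma is the usual Mellin transform argument.

**Lemma 2.** *Let $\rho_P(x)$ be the coefficient of $t^{-1}$ in the expansion of $e^{-tP}(x,x)$. Then $P^{-s}(x,x)$ continues meromorphically past $s=1$, with*

$$
P^{-s}(x,x)=\frac{\rho_P(x)}{s-1}+\mu_P(x)+O(s-1).
$$

*The same $\mu_P(x)$ appears in the expansion*

$$
(P^{-1}e^{-tP})(x,x)=\sum_{\nu<0}c_\nu(x)\,t^\nu-\rho_P(x)(\log t+\gamma)+\mu_P(x)+o(1) \tag{3}
$$

*as $t\downarrow 0$. Here the sum is finite and $\gamma$ is Euler's constant.*

*Proof.* Let $\pi_\lambda\ge0$ be the value at $(x,x)$ of the kernel of the eigenprojection for $\lambda$. A negative eigenvalue contributes $\lambda^{-1}\pi_\lambda$ to the constant term of both expansions and nothing to their singular terms. It therefore suffices to consider

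$$
Z(s)=\sum_{\lambda>0}\lambda^{-s}\pi_\lambda,\qquad F(t)=\sum_{\lambda>0}\lambda^{-1}e^{-t\lambda}\pi_\lambda .
$$

As $t\downarrow 0$ we have $-F'(t)=e^{-tP}(x,x)+O(1)$. Integrating (2) gives

$$
F(t)=\sum_{\nu<0}c_\nu t^\nu-\rho_P\log t+C+O(t^{1/(2m)})
$$

for some constant $C$. As $t\to\infty$, $F$ decays exponentially. For large $\operatorname{Re}s$, integrate termwise and then split the integral at $t=1$:

$$
\Gamma(s)Z(s+1)=\int_0^\infty t^{s-1}F(t)\,dt=\sum_{\nu<0}\frac{c_\nu}{s+\nu}+\frac{\rho_P}{s^2}+\frac Cs+r(s),
$$

where $r$ is holomorphic for $\operatorname{Re}s>-1/(2m)$. Since $1/\Gamma(s)=s+\gamma s^2+O(s^3)$, we get $Z(s+1)=\rho_P/s+(C+\gamma\rho_P)+O(s)$. ∎

## 3. Proof of Theorem 1

Put

$$
A=L_g,\qquad B=L_h,\qquad a=e^{(\frac n2+m)f},\qquad b=e^{(\frac n2-m)f},
$$

so that (1) reads $Ab=aB$. Since $dV_h=e^{nf}dV_g$, we have $\mu_A=\mathfrak m_g$ and $\mu_B=e^{nf}\mathfrak m_h$. The theorem is therefore the assertion $b\mu_B=a\mu_A$.

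Both $A$ and $B$ are invertible on smooth sections. Set

$$
X=A^{-1}a=bB^{-1}.
$$

If $m>n/2$, no regularization is involved. The inverses map $H^{-m}$ to $H^m\subset C^0$, so they have continuous kernels, whose diagonal values are $\mu_A$ and $\mu_B$. Restricting $A^{-1}a=bB^{-1}$ to the diagonal proves the assertion.

Now let $n$ be odd. Since $XB=b$ and $AX=a$,

$$
T:=\begin{pmatrix}A&b-a\\0&B\end{pmatrix}
=\begin{pmatrix}1&X\\0&1\end{pmatrix}
\begin{pmatrix}A&0\\0&B\end{pmatrix}
\begin{pmatrix}1&X\\0&1\end{pmatrix}^{-1}. \tag{4}
$$

By uniqueness for the heat equation, the same conjugation takes $\operatorname{diag}(e^{-tA},e^{-tB})$ to $e^{-tT}$. Its upper right entry is thus

$$
(e^{-tT})_{12}=Xe^{-tB}-e^{-tA}X=b\,B^{-1}e^{-tB}-A^{-1}e^{-tA}\,a. \tag{5}
$$

Evaluate the kernels in (5) at $(x,x)$ and compare constant terms as $t\downarrow0$.

Although $X$ is nonlocal, $T$ is a *differential* operator on $V\oplus V$. Its principal symbol is that of $A\oplus B$, which is positive definite. So (2) applies to $T$, and since $n$ is odd, the left side has constant term zero.

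Also $\rho_A=\rho_B=0$, again because $n$ is odd. By (3), the right side has constant term $b\mu_B-a\mu_A$. Hence $b\mu_B=a\mu_A$. ∎

## 4. Even dimensions and kernels

We now allow any $n$, $m$ and $\ker L_g$. Keep $A,B,a,b$ as above, and let $T$ be the differential operator on the left of (4). We use the following notation.

- $\alpha(x)$ is the coefficient of $t^0$ in $(e^{-tT})_{12}(x,x)$. By the appendix, it is determined locally by $g$, $L_g$ and $f$, and it vanishes if $n$ is odd or $m>n/2$.
- $G=A^{-1}$, and $\Pi$ is the orthogonal projection onto $\ker A$ in $L^2(dV_g)$. Adjoints refer to $L^2(dV_g)$.
- $w=a/b=e^{2mf}$, and $R$ is the orthogonal projection onto $\ker A$ in $L^2(w\,dV_g)$. Explicitly, $R=(\Pi w\Pi)^{-1}\Pi w$, with the inverse taken on $\ker A$.

**Theorem 3.** *For every $h=e^{2f}g$,*

$$
e^{(n-2m)f(x)}\,\mathfrak m_h(x)-\mathfrak m_g(x)=\frac{\alpha(x)}{a(x)}+\bigl(RGR^*-RG-GR^*\bigr)(x,x). \tag{6}
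$$

*Proof.* On smooth sections, define

$$
U(t)=\int_0^t\bigl(e^{-uA}a-b\,e^{-uB}\bigr)\,du .
$$

From $Ab=aB$ we get $AU(t)=ae^{-tB}-e^{-tA}a$. Hence

$$
U'+AU+(b-a)e^{-tB}=0,\qquad U(0)=0.
$$

By uniqueness, $U(t)=(e^{-tT})_{12}$. Let $\Pi_B$ be the spectral projection onto $\ker B$. Carrying out the integral gives

$$
(e^{-tT})_{12}=bB^{-1}e^{-tB}-A^{-1}e^{-tA}a+S+t(\Pi a-b\Pi_B),\qquad S:=Ga-bB^{-1}.
$$

The operator $S$ has a smooth kernel, because all the other terms do. Evaluate at $(x,x)$ and apply (2) and (3). The coefficients of $\log t$ give $b\rho_B=a\rho_A$, which is the known covariance of the residue [PR]. The constant terms then give $\alpha=b\mu_B-a\mu_A+S(x,x)$. After division by $a$, this reads

$$
e^{(n-2m)f}\mathfrak m_h-\mathfrak m_g=\frac\alpha a+\bigl(bB^{-1}a^{-1}-G\bigr)(x,x). \tag{7}
$$

It remains to compute $B^{-1}$. The operator $Y=b^{-1}Ga$ satisfies $BYB=B$. Multiplying by $B^{-1}$ on both sides gives

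$$
B^{-1}=(1-\Pi_B)\,Y\,(1-\Pi_B).
$$

Multiplication by $b$ is a unitary map $L^2(dV_h)\to L^2(w\,dV_g)$ that takes $\ker B$ onto $\ker A$. So $b\Pi_Bb^{-1}=R$ and $a\Pi_Ba^{-1}=wRw^{-1}=R^*$. Therefore $bB^{-1}a^{-1}=(1-R)G(1-R^*)$, and (7) becomes (6). ∎

**Corollary 4** (cf. [L1, Theorem 7.1]). *Let $Qf(x)$ be the coefficient of $t^0$ in the expansion of $\bigl(\int_0^te^{-(t-u)A}fe^{-uA}\,du\bigr)(x,x)$. Then $Q=0$ if $n$ is odd or $m>n/2$. Otherwise $Q$ is a differential operator of order at most $n-2m$. In all cases,*

$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathfrak m_{e^{2\varepsilon f}g}(x)
=(2m-n)f(x)\,\mathfrak m_g(x)+2m\,Qf(x)-2m\,\bigl(\Pi fG+Gf\Pi\bigr)(x,x).
$$

*Proof.* By Duhamel's formula, the integral defining $Qf$ is the upper right entry of the heat operator of $\left(\begin{smallmatrix}A&-f\\0&A\end{smallmatrix}\right)$. So its expansion exists by (2), and the assertions about $Q$ follow from (2) and property (ii) in the appendix.

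Now replace $f$ by $\varepsilon f$ in (6). Conjugating $T$ by $\operatorname{diag}(1,\varepsilon)$ divides the upper right entries of $T$ and $e^{-tT}$ by $\varepsilon$. As $\varepsilon\to0$, the coefficients of the conjugated operator converge in $C^\infty$ to those of $\left(\begin{smallmatrix}A&-2mf\\0&A\end{smallmatrix}\right)$. By property (i) in the appendix, $\alpha/\varepsilon\to2m\,Qf$.

Since $\Pi G=0$, we have, in the sense of smooth kernels,

$$
RG=(\Pi w\Pi)^{-1}\Pi(w-1)G=2m\varepsilon\,\Pi fG+O(\varepsilon^2).
$$

The operator $GR^*$ is its adjoint. In the same way $RGR^*$ contains two factors $w-1$, so it is $O(\varepsilon^2)$. Divide (6) by $\varepsilon$ and let $\varepsilon\to0$. ∎

Our $Q$ is the operator $Q_{n/2-m}$ of [L1]. There the last term of the formula is written $-4m\,(Gf\Pi)(x,x)$. This agrees with ours for real scalar operators, such as the GJMS operators. In general one must take its Hermitian part, since the mass is Hermitian.

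## Appendix. Proof of the heat expansion

This is the classical parametrix construction.

**The recursion.** Choose coordinates and an orthonormal frame near a point $x_0$. Let $\chi$ be a cutoff function supported in the chart and equal to $1$ near $x_0$. By the Leibniz rule,

$$
e^{-ix\cdot\xi}\,T\,e^{ix\cdot\xi}=p(x,\xi)+T_1+\dots+T_{2m}.
$$

Here $p$ is the principal symbol, and $T_l$ is a differential operator in $x$ of order at most $l$ whose coefficients are homogeneous polynomials of degree $2m-l$ in $\xi$. Define matrices $q_k(t,x,\xi)$ by $q_k=0$ for $k<0$ and

$$
q_0=\chi\,e^{-tp},\qquad q_k(t)=-\sum_{l=1}^{2m}\int_0^te^{-(t-u)p}\,T_l\,q_{k-l}(u)\,du\quad(k\ge1). \tag{8}
$$

They vanish for $x\notin\operatorname{supp}\chi$. Induction on $k$ gives

$$
q_k(t,x,\kappa\xi)=\kappa^{-k}\,q_k(\kappa^{2m}t,x,\xi)\qquad\text{for all real }\kappa\ne0. \tag{9}
$$

On $\operatorname{supp}\chi$ we have $\|e^{-tp}\|\le e^{-\delta t|\xi|^{2m}}$ for some $\delta>0$. Moreover,

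$$
\partial_xe^{-tp}=-\int_0^te^{-(t-u)p}(\partial_xp)\,e^{-up}\,du .
$$

By induction, every $x$-derivative of $q_k$ is therefore bounded, for $0\le t\le1$, by a polynomial in $|\xi|$ times $e^{-\delta t|\xi|^{2m}}$. In particular, it decreases rapidly in $\xi$ at $t=1$.

**The error.** Fix $N>2n$ and put

$$
K(t)v(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sum_{k<N}q_k(t,x,\xi)\,\widehat{\chi v}(\xi)\,d\xi .
$$

Then $K(0)=\chi^2$. By (8), the operator $E(t)=(\partial_t+T)K(t)$ is given by the same formula with $\sum_{k<N}q_k$ replaced by the finite sum $\sum_{k<N\le k+l}T_lq_k$. By (9),

$$
(T_lq_k)(t,x,\xi)=t^{\frac{k+l}{2m}-1}\,(T_lq_k)\bigl(1,x,t^{\frac1{2m}}\xi\bigr).
$$

Substitute $\eta=t^{1/(2m)}\xi$ in the integral for the kernel $E(t)(x,y)$. The substitution costs a factor $t^{-n/(2m)}$, and each $x$-derivative costs at most $t^{-1/(2m)}$. Hence, uniformly in $y$,

$$
\|E(t)(\cdot,y)\|_{H^n}=O\bigl(t^{\frac{N-2n}{2m}-1}\bigr).
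$$

Duhamel's formula gives

$$
K(t)-e^{-tT}\chi^2=\int_0^te^{-(t-u)T}E(u)\,du .
$$

The heat operators are uniformly bounded on $H^n$, and $H^n\subset C^0$. So the kernel of this difference is uniformly $O(t^{(N-2n)/(2m)})$.

**The diagonal.** For $x$ near $x_0$, (9) gives

$$
K(t)(x,x)=\sum_{k<N}t^{\frac{k-n}{2m}}\,\frac{(2\pi)^{-n}}{\sqrt{\det g(x)}}\int q_k(1,x,\xi)\,d\xi. \tag{10}
$$

Taking $\kappa=-1$ in (9) shows that $q_k$ is odd in $\xi$ when $k$ is odd, so those terms vanish. Since $N$ is arbitrary, (2) follows, with $e_j(x,T)$ the coefficient for $k=2j$ in (10). ∎

Section 4 uses two properties that can be read off from (8) and (10).

**(i)** The coefficient $e_j(x,T)$ depends on only finitely many derivatives of the coefficients of $T$ at $x$. It depends on them continuously, by dominated convergence.

**(ii)** Suppose $T=\left(\begin{smallmatrix}A&c\\0&B\end{smallmatrix}\right)$ with $c$ a function. Then $c$ occurs only in $T_{2m}$. By induction, $(q_k)_{12}$ vanishes for $k<2m$, and for $k\ge2m$ it is a linear differential expression in $c$ of order at most $k-2m$. The coefficient of $t^0$ comes from $k=n$. Its upper right entry therefore vanishes if $n<2m$, and is otherwise a differential operator of order at most $n-2m$ applied to $c$.
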